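\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\htop}{\mathrm h_{\mathrm{top}}}
\newcommand{\hap}{\mathrm h_{\mathrm{ap}}}
\newcommand{\hch}{\mathrm h_{\mathrm{ch}}}
\newcommand{\hb}{\hbar^{HW}}
\newcommand{\hexp}{\hbar^{HW}_{\exp}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dist}{dist}

\title{Exponentially short bars in wrapped Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
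Fernandes proved that the barcode entropy of wrapped Floer homology, which counts bars longer than a fixed threshold, is at most the topological entropy of the Reeb flow. We show that the bound survives when the threshold decays exponentially in the action, at any rate, and that it fails for every faster decay. The topological entropy can also be replaced by the entropy of the orbits that are exponentially close to being chords. In this form the inequality is an equality for almost every pair of Legendrians, in every dimension, and both sides equal the growth rate of the number of chords. Finally, we answer a question of \c{C}ineli, Ginzburg and G\"urel for Reeb flows: the barcode entropy can be positive although all genuine chords lie in an invariant set of zero entropy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Barcode entropy measures the growth of a Floer barcode after its short bars have been discarded. We determine how short a bar must be before it has to be discarded, and which orbits account for the remaining bars.

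The invariant was introduced by \c{C}ineli, Ginzburg and G\"urel \cite{CGG21} for Hamiltonian diffeomorphisms. It was carried over to geodesic and Reeb flows in \cite{GGM22,FLS23,CGGM24}; see \cite{CGGM26} for a survey. Fernandes \cite[Theorem A]{Fer24} defined it for wrapped Floer homology and proved
\begin{equation}\label{eq:old}
\hb(M,L_0\to L_1)\le\htop(\alpha).
\end{equation}
Lower bounds coming from hyperbolic sets were obtained in \cite{Mei24,Fer25}.

Upper bounds of this type have been refined in two directions. First, it is shown in \cite{CGG22}, for Hamiltonian diffeomorphisms, that the threshold may decay subexponentially. The underlying Crofton argument loses a fixed power of the threshold, so that a threshold $e^{-at}$ produces an error term proportional to $a$. Some restriction is necessary, since the total number of bars can grow superexponentially; see \cite{Asa17,CGG22,GH26}. Second, \cite{CGG25} replaces $\htop$ in \eqref{eq:old} by the entropy of a limit of measures carried by approximate chords. It is asked there whether genuine chords suffice.

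We settle both matters for wrapped Floer homology. The power of the threshold can be made arbitrarily small, so every exponential threshold is allowed, with no error term. No faster threshold is allowed. The approximate chords can be taken exponentially accurate, at any rate. They can be taken genuine for almost every pair of Legendrians, but not for every pair.

\subsection{Main results}
We work in the setting of \cite{Fer24}. Thus $(M^{2n},\lambda)$ is a Liouville domain, and $\varphi^t$ is the Reeb flow of $\alpha=\lambda|_\Sigma$ on $\Sigma=\partial M$. The Lagrangians $L_0\pitchfork L_1$ are connected, exact and asymptotically conical. Their Legendrian boundaries $\Lambda_0,\Lambda_1$ are connected and disjoint. All data are $C^\infty$.

A \emph{chord} is a pair $(x,\tau)\in\Lambda_0\times(0,\infty)$ with $\Phi(x,\tau):=\varphi^\tau(x)\in\Lambda_1$, and $\tau$ is its \emph{length}. The pair of Legendrians is \emph{non-degenerate} if $\Phi$ is transverse to $\Lambda_1$ at every chord. Let $N(t)$ be the number of chords of length at most $t$. Let $b_\epsilon(t)$ be the number of bars of $a\mapsto HW^a(M,L_0\to L_1)$ with length at least $\epsilon$ and left endpoint at most $t$. We abbreviate $\gr u(t)=\limsup_{t\to\infty}t^{-1}\log\max\{1,u(t)\}$.

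\begin{definition}
The \textbf{barcode entropy} and the \textbf{exponential barcode entropy} are
\[
\hb=\lim_{\epsilon\to0}\gr b_\epsilon(t),\qquad
\hexp=\lim_{a\to\infty}\gr b_{e^{-at}}(t).
\]
\end{definition}

For the dynamical side, embed $\Sigma$ in a Euclidean space $E$ and use the induced distance. For an integer $k\ge0$ put $\dist_k(x,y)=\max_{0\le\tau\le k}\dist(\varphi^\tau x,\varphi^\tau y)$ and
\[
X_k(\rho)=\{x\in\Lambda_0:\ \dist(\varphi^\tau x,\Lambda_1)\le\rho\text{ for some }\tau\in[k,k+1]\}.
\]
Let $S_k(\eta,\rho)$ be the largest cardinality of a subset of $X_k(\rho)$ that is $\eta$-separated for $\dist_k$.

\begin{definition}
The \textbf{chord entropy} and the \textbf{approximate chord entropy} are
\[
\hch=\lim_{\eta\to0}\gr S_k(\eta,0),\qquad
\hap=\inf_{a>0}\,\lim_{\eta\to0}\gr S_k(\eta,e^{-ak}).
\]
\end{definition}

It is immediate that $\hb\le\hexp$ and $\hch\le\hap\le\htop(\alpha)$.

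\begin{maintheorem}\label{thm:A}
For all $p>0$ and $\delta>0$ there is a constant $C$ such that
\begin{equation}\label{eq:main}
b_\epsilon(t)\le C\,\epsilon^{-p}\,e^{(\hap+\delta)t}\qquad\text{for all }t\ge0\text{ and }0<\epsilon\le1.
\end{equation}
Consequently,
\[
\hb\le\hexp\le\hap\le\htop(\alpha).
\]
\end{maintheorem}

Since \eqref{eq:main} is uniform in $\epsilon$, one can also count all bars, with an arbitrarily weak power weight.

\begin{corollary}\label{cor:total}
For every $p>0$, the sum of $\min\{1,\operatorname{length}(I)\}^p$ over all bars $I$ with left endpoint at most $t$ has growth rate at most $\hap$.
\end{corollary}

The middle inequality of Theorem \ref{thm:A} is typically an equality. Here ``typically'' refers to a \emph{Legendrian tomograph}: a finite-dimensional family $(\Lambda^s)_{s\in B}$ of perturbations of $\Lambda^0=\Lambda_1$, with fillings $L^s$, defined in Section \ref{sec:tomograph}.

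\begin{maintheorem}\label{thm:B}
For Lebesgue almost every $s\in B$, the pair $(\Lambda_0,\Lambda^s)$ is non-degenerate and its invariants satisfy
\[
\hexp=\gr N(t)=\hch=\hap.
\]
\end{maintheorem}

The two theorems sharpen the result of \cite{CGG25} as follows.

\begin{corollary}\label{cor:measure}
Suppose $\hexp>0$. Then there is an invariant probability measure $\mu$ with $\mathrm h_\mu(\varphi^1)\ge\hexp$ that is a weak$^*$ limit of averages over finite families of segments $\varphi^{[0,k_i]}(x)$, with $x\in X_{k_i}(e^{-ik_i})$ and $k_i\to\infty$. For the pairs in Theorem \ref{thm:B} one can take $x\in X_{k_i}(0)$.
\end{corollary}

The next two results show that Theorem \ref{thm:A} is optimal in both respects. The first concerns the threshold.

\begin{maintheorem}\label{thm:C}
Let $n\ge3$, and let $\epsilon\colon(0,\infty)\to(0,1]$ be any function with $\gr(1/\epsilon(t))=\infty$. In the unit codisc bundle of the flat torus $\T^n$, where $\htop(\alpha)=0$, there are $L_0,L_1$ with $(\Lambda_0,\Lambda_1)$ non-degenerate and $\gr b_{\epsilon(t)}(t)=\infty$.
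\end{maintheorem}

Hence the inequality $\gr b_{\epsilon(t)}(t)\le\htop(\alpha)$ holds for all data if and only if $\epsilon(t)$ decays at most exponentially. The second result answers the question of \cite[Section 2.4]{CGG25} in the negative, already for fixed thresholds.

\begin{maintheorem}\label{thm:D}
There are a Liouville domain $M$ of dimension $14$ and Lagrangians $L_0,L_1$ as above such that $\hb>0$, while all chords from $\Lambda_0$ to $\Lambda_1$ lie in a compact invariant set of zero topological entropy. In particular, $\hch=0$, and every invariant limit of measures carried by genuine chords has zero entropy.
\end{maintheorem}

\begin{remark}
We follow the scheme of \cite{CGG21,Fer24}, which combines a tomograph, Crofton's inequality and Yomdin's theory. The new step is to keep Yomdin's charts, and not only the volume bound that they imply, and to reparametrize them once more at the scale of the threshold. For a single $C^\ell$ function, estimates with the factor $\epsilon^{-n/\ell}$ go back to \cite{Yom85} and, for barcodes, to \cite{BPP22}. Almost everywhere upper bounds for numbers of chords go back to \cite{Arn90,Man97}. The metric behind Theorem \ref{thm:D} combines the examples of Butler \cite{But99} and Bolsinov--Taimanov \cite{BT00}.
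\end{remark}

\begin{remark}
As in \cite{Fer24}, the proofs use $C^\infty$-smoothness. We do not know whether \eqref{eq:old} holds for contact forms of finite regularity.
\end{remark}

Section \ref{sec:floer} collects the Floer-theoretic input. Theorem \ref{thm:A} is proved in Section \ref{sec:upper} and Theorem \ref{thm:B} in Section \ref{sec:typical}. The two examples are constructed in Section \ref{sec:examples}.

\section{Wrapped Floer homology preliminaries}\label{sec:floer}

\subsection{Conventions and standard facts}
Coefficients are in $\Z_2$. Hats denote completions, and $r$ is the radial coordinate, with $\Sigma=\{r=1\}$. The primitives of $\lambda|_{L_i}$ are normalized to vanish near the boundary. Let $\mathcal S$ be the closed, nowhere dense set formed by the lengths of the chords and the actions of the points of $L_0\cap L_1$. In \cite{Fer24} the persistence module is set to zero for $a\le0$. We do not truncate it, which affects at most $|L_0\cap L_1|$ bars.

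Fix a smooth function $h$ with $h=0$ for $r\le1$, $h''>0$ on $(1,2)$, and $h'=1$ for $r\ge2$. Put $H_T=Th(r)$ for $T\notin\mathcal S$. Its Floer complex is generated by $\varphi^1_{H_T}(\widehat L_0)\cap\widehat L_1$. A generator at a radius $r>1$ corresponds to a chord of length $Th'(r)$, and its action is
\begin{equation}\label{eq:action}
T\big(rh'(r)-h(r)\big)\ge Th'(r).
\end{equation}
We use the following standard facts. For the first three, see \cite[Section 3]{Fer24} and \cite{UZ16,PRSZ20}.

\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} We have $HW^a(M,L_0\to L_1)=\varinjlim_T HW^a(H_T)$, compatibly with the structure maps. If $a\notin\mathcal S$, the map from $HW^a(H_T)$ to the limit is an isomorphism for all large $T$.
\item\label{W2} Move $\widehat L_1$, with its primitive, by the time-one map of a compactly supported Hamiltonian $K$. Then the barcode of $H_T$ changes by at most $\|K\|_{C^0}$ in the bottleneck distance.
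\item\label{W3} The barcode splits according to the homotopy classes of paths from $L_0$ to $L_1$. If $(\Lambda_0,\Lambda_1)$ is non-degenerate, the finite endpoints of the bars in a class, counted with multiplicity, are the lengths of the chords and the actions of the points of $L_0\cap L_1$ in that class.
\item\label{W4} Let $K_0,K_1$ be disjoint closed submanifolds of a closed Riemannian manifold $Q$. Let $M\subset T^*Q$ be fiberwise star-shaped and let $L_i=N^*K_i\cap M$. Write $\Omega$ for the space of paths from $K_0$ to $K_1$, and $\Omega^{t}$ for those of length less than $t$. Then there is $c>0$ such that, for all $t$, the number of infinite bars with left endpoint at most $ct$ is at least the rank of $H_*(\Omega^t)\to H_*(\Omega)$.
\end{enumerate}

For the unit codisc bundle, \ref{W4} follows from the filtered isomorphism of \cite{APS08}. The general case follows by placing $M$ between two codisc bundles, as in \cite{MS11,AM19}.

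\subsection{Perturbing the Legendrian}
Identify a neighborhood $\mathcal U$ of $\Lambda_1$, whose closure misses $\Lambda_0$, with a neighborhood of the zero section in $J^1\Lambda_1$, in such a way that $\alpha=dz-\xi\,dq$; see \cite{Gei08}. For a $C^1$-small smooth function $f$ on $\Lambda_1$, let $\Lambda_f=\{(q,df(q),f(q))\}$. Let $N_f(t)$ be the number of chords from $\Lambda_0$ to $\Lambda_f$ of length at most $t$.

Choose $\sigma>0$ such that $L_0$ and $L_1$ are conical for $r\ge1-2\sigma$. Choose a function $0\le\beta(r)\le1$ supported in $(1-2\sigma,4)$ and equal to $1$ on $[1-\sigma,3]$. Let $K=r\beta(r)f(q)$, multiplied by a fixed cut-off function on $\mathcal U$ that equals $1$ near $\Lambda_1$. The time-one map of $K$ takes $\widehat L_1$ to a Lagrangian $L'$ in which the conical part is replaced by
\[
\big\{(r,q,\xi,z):\ \xi=\beta(r)\,df(q),\ z=(r\beta)'(r)f(q)\big\}.
\]
The primitive of $\lambda$ on this part is $r^2\beta'(r)f(q)$. In particular, $L_f=L'\cap M$ is an exact asymptotically conical filling of $\Lambda_f$, and $L_0\cap L_f=L_0\cap L_1$.

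\begin{lemma}\label{lem:morse}
There is $c_0>0$ with the following property. If $0<\epsilon\le1$, $\|f\|_{C^1}\le c_0\epsilon$ and $(\Lambda_0,\Lambda_f)$ is non-degenerate, then
\[
b_\epsilon(t)\le|L_0\cap L_1|+N_f(t+1)\qquad\text{for all }t\ge0.
\]
\end{lemma}

\begin{proof}
Choose a finite set $\Gamma\subset\R\setminus\mathcal S$ meeting every open subinterval of $[\min\mathcal S,t+1]$ of length $\epsilon/4$. Each bar counted by $b_\epsilon(t)$ contains points $a<a'$ of $\Gamma$ with $a\le t+\epsilon/4$ and $a'-a\ge\epsilon/2$. The number of bars containing such a pair depends only on the restriction of the module to $\Gamma$. By \ref{W1}, for large $T>t+2$ the barcode of $H_T$ therefore has at least $b_\epsilon(t)$ bars of length at least $\epsilon/2$ with left endpoint at most $t+\epsilon/4$.

Take $c_0$ so small that $\|K\|_{C^0}\le\epsilon/8$ and $|r^2\beta'f|\le1/2$. By \eqref{eq:action}, the points of $\varphi^1_{H_T}(\widehat L_0)\cap L'$ with $r\ge2$ have action greater than $t+1$. We make them transverse by an arbitrarily small further perturbation. Every generator of action at most $t+1$ is then a point of $L_0\cap L_1$ or corresponds to a chord from $\Lambda_0$ to $\Lambda_f$ of length at most $t+1$. By \ref{W2}, the new barcode has at least $b_\epsilon(t)$ bars beginning below $t+1$. Each of them uses one of these generators.
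\end{proof}

\section{The upper bound}\label{sec:upper}

The first two subsections concern only the flow and the Legendrians. No filling is needed for the estimates there.

\subsection{Legendrian tomograph}\label{sec:tomograph}
Let $f_1=1$, and let $(f_2,\dots,f_d)$ be an embedding of $\Lambda_1$ in $\R^{d-1}$. For $s$ in a small closed ball $B\subset\R^d$ centered at $0$, put
\[
f_s=\textstyle\sum_i s_if_i,\qquad \Lambda^s=\Lambda_{f_s},\qquad L^s=L_{f_s}.
\]
We call this family a \emph{Legendrian tomograph}.

For each $q$, the linear map $s\mapsto(df_s(q),f_s(q))\in\R^n$ is onto. Thus, near any point of $\Lambda_1$, we can split the parameters as $s=(s',s'')\in\R^n\times\R^{d-n}$ so that $\Lambda^s$ is given by $(\xi,z)=J'(q)s'+J''(q)s''$ with $J'$ invertible. Solving for $s'$ and cutting off, we obtain finitely many open sets $U\subset\Sigma$ covering $\Lambda_1$. Each comes with a splitting of $s$ and a compactly supported smooth map $G\colon E\times\R^{d-n}\to\R^n$ such that
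\begin{equation}\label{eq:G}
\Lambda^s\cap U=\{y\in U:\ G(y,s'')=s'\},
\end{equation}
and $G(\cdot,s'')$ is a submersion on $U$. We take $B$ so small that this holds for $s\in2B$, and that a ball of fixed radius about any point of any such $\Lambda^s$ lies in one of the sets $U$. By Sard's theorem, $(\Lambda_0,\Lambda^s)$ is non-degenerate for almost every $s$.

\subsection{Crofton's inequality at small scales}
Let $I=(0,1)$. We need the following form of Yomdin's reparametrization lemma; see \cite{Yom87} and \cite[Section 3]{Gro87}. The algebraic lemma behind it is proved in detail in \cite{Bur08,PW06}.

\begin{lemma}[Yomdin, Gromov]\label{lem:yomdin}
Let $V$ be a Euclidean space and $\ell\ge1$. There is $c=c(\ell,n,\dim V)\ge1$ with the following property. If $g\colon I^n\to V$ is $C^\ell$ and $\|D^\ell g\|\le A$, then $\{|g|\le1\}$ is covered by the images of at most $c(1+A)^{n/\ell}$ maps $\psi\colon I^n\to I^n$ of class $C^\ell$ satisfying $\|D^j(g\circ\psi)\|\le1$ for $1\le j\le\ell$.
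\end{lemma}

The next estimate says that a dynamical ball carries few chords on average, even when the average is taken over a very small set of parameters.

\begin{proposition}\label{prop:crofton}
For all $p,\delta>0$ there are $\eta,C>0$ with the following property. Let $k\ge0$ be an integer, and let $X$ be the intersection of $\Lambda_0$ with a closed $\dist_k$-ball of radius $\eta$. Let $N_s(X,k)$ be the number of chords from $X$ to $\Lambda^s$ with length in $[k,k+1]$. Then, whenever $0<\rho\le1$ and $\{|s|\le\rho\}\subset B$,
\[
\int_{|s|\le\rho}N_s(X,k)\,ds\le C\rho^{d-p}e^{\delta k}.
\]
\end{proposition}

\begin{proof}
\emph{Choice of constants.} Extend $\varphi^1$ to a compactly supported smooth map $\Theta\colon E\to E$, and let $R\ge1$ bound $\|D\Theta\|$. Fix $\ell$ with $n/\ell\le p$ and $(n/\ell)\log R<\delta$. Let $B_\ell$ be the number of terms, with multiplicity, in the chain rule of order $\ell$. Let $c$ be the constant of Lemma \ref{lem:yomdin} for $V=E$. Fix an integer $m$ so large that
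\[
c(1+B_\ell R^m)^{n/\ell}\le e^{\delta m}.
\]
Then fix $0<\eta_1\le1$ with $\eta_1^{j-1}\|D^j\Theta^m\|\le R^m$ for $1\le j\le\ell$.

Call a $C^\ell$ map $g\colon I^n\to\Sigma$ \emph{small} if $\|D^jg\|\le\eta_1$ for $1\le j\le\ell$. For a small map the chain rule gives
\begin{equation}\label{eq:chain}
\|D^\ell(\varphi^m\circ g)\|\le B_\ell R^m\eta_1.
\end{equation}
Choose $\eta>0$ such that $\dist(\varphi^\tau y,\varphi^{\tau'}y')\le\eta_1$ whenever $\dist(y,y')\le\eta$, $|\tau-\tau'|\le\eta$ and $\tau,\tau'\in[-1,2]$.

Finally, cover $\Lambda_0\times[0,1]$ by the images of finitely many smooth maps $\theta\colon I^n\to\Lambda_0\times(-1,2)$. By subdividing, we arrange that $\varphi^i\circ\Phi\circ\theta$ is small for $0\le i<m$, and that the last coordinate of $\theta$ stays within $\eta$ of a number $\tau_\theta\in[-1,2]$. None of these choices depends on $k$, $X$ or $\rho$.

\smallskip
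\emph{Charts along the dynamical ball.} Let $x_0$ be the center of the ball, and write $k=i+Jm$ with $0\le i<m$. Fix $\theta$, and put $W=\theta(I^n)\cap(X\times[0,1])$. We claim that for $0\le j\le J$ the set $W$ is covered by the images of at most $e^{\delta mj}$ maps $\psi\colon I^n\to\Lambda_0\times\R$ for which $\varphi^{i+jm}\circ\Phi\circ\psi$ is small.

For $j=0$ take $\psi=\theta$. Suppose that $j<J$ and that $g=\varphi^{i+jm}\circ\Phi\circ\psi$ is small. By the choice of $\eta$, the map $\varphi^m\circ g$ takes $\psi^{-1}(W)$ into the $\eta_1$-ball about $y=\varphi^{i+(j+1)m+\tau_\theta}(x_0)$. Apply Lemma \ref{lem:yomdin} to $(\varphi^m\circ g-y)/\eta_1$. By \eqref{eq:chain}, this replaces $\psi$ by at most $e^{\delta m}$ maps of the required kind, which proves the claim.

Hence $X\times[0,1]$ is covered by the images of $O(e^{\delta k})$ maps $\psi$ for which $g=\varphi^k\circ\Phi\circ\psi$ is small.

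\smallskip
\emph{Reparametrization at scale $\rho$.} Fix one such $g$, one map $G$ from \eqref{eq:G}, and $s''$ with $|s''|\le\rho$. Put $F=G(g(\cdot),s'')\colon I^n\to\R^n$. Then $\|D^\ell F\|$ is bounded by a constant independent of all these choices. Apply Lemma \ref{lem:yomdin} to $F/\rho$. It covers $\{|F|\le\rho\}$ by the images of $O(\rho^{-n/\ell})$ maps $\psi'$ with $\|D(F\circ\psi')\|\le\rho$. By the area formula,
\[
\int_{|s'|\le\rho}|F^{-1}(s')|\,ds'\le\sum_{\psi'}\int_{I^n}|\det D(F\circ\psi')|=O(\rho^{n-n/\ell}).
\]
By \eqref{eq:G}, $N_s(X,k)$ is at most the sum of the numbers $|F^{-1}(s')|$ over all $g$ and $G$. Integrating over $s''$ and summing gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Fix $p,\delta>0$. Choose $a>0$ such that $\gr S_k(\eta,e^{-ak})\le\hap+\delta$ for every $\eta>0$. Put $p'=\min\{p,\delta/a\}$, and let $\eta$ be given by Proposition \ref{prop:crofton} for $p'$ and $\delta$. In the rest of the proof, $C$ denotes constants independent of $k$, $t$ and $\epsilon$. The set $X_k(e^{-ak})$ is covered by at most $Ce^{(\hap+2\delta)k}$ closed $\dist_k$-balls of radius $\eta$.

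Given $t$ and $\epsilon$, put
\[
\rho=c_1\,\epsilon\,e^{-a(t+1)}.
\]
Here $c_1>0$ is a constant so small that $|s|\le\rho$ implies the following: $s\in B$, $\|f_s\|_{C^1}\le c_0\epsilon$, and $\Lambda^s$ lies within distance $e^{-a(t+1)}$ of $\Lambda_1$. For $k\le t+1$, every chord from $\Lambda_0$ to such a $\Lambda^s$ with length in $[k,k+1]$ starts in $X_k(e^{-ak})$. Summing Proposition \ref{prop:crofton} over the balls and over $k$, we find
\[
\rho^{-d}\int_{|s|\le\rho}N_{f_s}(t+1)\,ds\le C\rho^{-p'}e^{(\hap+3\delta)t}\le C\epsilon^{-p}e^{(\hap+4\delta)t}.
\]
By Lemma \ref{lem:morse}, the integrand is at least $b_\epsilon(t)-|L_0\cap L_1|$ almost everywhere. This proves \eqref{eq:main}, with $4\delta$ in place of $\delta$.

For any $a'>0$, \eqref{eq:main} gives $\gr b_{e^{-a't}}(t)\le\hap+\delta+pa'$. Letting $p,\delta\to0$ and then $a'\to\infty$, we obtain $\hexp\le\hap$. \qed

\begin{proof}[Proof of Corollary \ref{cor:total}]
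The sum is at most $\sum_{j\ge0}2^{-jp}\,b_{2^{-j-1}}(t)$. Apply \eqref{eq:main} with exponent $p/2$.
\end{proof}

\section{Equality for almost every Legendrian}\label{sec:typical}

\subsection{Quantitative transversality}
For each map $G$ in \eqref{eq:G}, put
\[
F(w,s)=G(\Phi(w),s'')-s',\qquad w=(x,\tau)\in\Lambda_0\times\R.
\]
We compute in a fixed finite atlas of $\Lambda_0$. Throughout, $k$ is large, and constants are independent of $k$ and $s$. For $|\tau|\le k+1$, the first and second derivatives of $\varphi^\tau$, $\Phi$ and $F$ are bounded by $A=e^{C_0k}$. Put $\kappa=e^{-C_1k}$ with $C_1=2nC_0+4$.

Call $s\in B$ \emph{$k$-regular} if, for every $G$ and every $w\in\Lambda_0\times[0,k]$ with $|F(w,s)|\le\kappa$, the least singular value of $D_wF(w,s)$ is at least $\kappa$.

\begin{lemma}\label{lem:regular}
Almost every $s\in B$ is $k$-regular for all large $k$.
\end{lemma}

\begin{proof}
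Fix $G$ and $s''$. Cover $\Lambda_0\times[0,k]$ by $O(k\kappa^{-n/2})$ cubes of diameter $\sqrt\kappa$. Suppose that the least singular value of $D_wF$ is less than $\kappa$ somewhere in a cube. By Taylor's formula, the $\kappa$-neighborhood of the image of this cube under $G(\Phi(\cdot),s'')$ lies in a box with $n-1$ sides $O(A\sqrt\kappa)$ and one side $O(A\kappa)$. The excluded values of $s'$ therefore have total measure $O(kA^n\sqrt\kappa)=O(ke^{-2k})$. Apply Fubini's theorem and the Borel--Cantelli lemma.
\end{proof}

Let $s$ be $k$-regular, and let $w_0\in\Lambda_0\times[0,k]$ satisfy $|F(w_0,s)|\le\kappa$. For $|w-w_0|\le\kappa^2$ and $|\tilde s-s|\le\kappa^2$, the matrix $D_wF(w,\tilde s)$ differs from $D_wF(w_0,s)$ by at most $\kappa/2$. On this ball about $w_0$, the map $F(\cdot,\tilde s)$ is therefore a diffeomorphism onto its image, with $(2/\kappa)$-Lipschitz inverse. Its image contains the ball of radius $\kappa^3/2$ about $F(w_0,\tilde s)$. We record three consequences for a $k$-regular $s$.

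\begin{enumerate}[label=(\alph*)]
\item\label{a} Distinct chords to $\Lambda^s$ of length at most $k$ are at least $\kappa^2$ apart in $\Lambda_0\times\R$. So there are at most $\kappa^{-2n-1}$ of them.
\item\label{b} If $w_0\in\Lambda_0\times[0,k]$ and $\dist(\Phi(w_0),\Lambda^s)\le\kappa^5$, there is a chord to $\Lambda^s$ within $\kappa^3$ of $w_0$.
\item\label{c} Each chord to $\Lambda^s$ of length at most $k$ extends to a smooth family of chords $w(\tilde s)$ to $\Lambda^{\tilde s}$, for $|\tilde s-s|\le\kappa^8$, with $|w(\tilde s)-w(s)|\le\kappa^6$. For these $\tilde s$, every chord to $\Lambda^{\tilde s}$ of length at most $k-1$ belongs to one of the families.
\end{enumerate}

The last assertion follows from \ref{b} and the injectivity of $F(\cdot,\tilde s)$.

\begin{lemma}\label{lem:gaps}
For almost every $s\in B$ and all large $k$, the lengths of any two distinct chords to $\Lambda^s$ of length at most $k-1$ differ by more than $\gamma=\kappa^{4n+15}$.
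\end{lemma}

\begin{proof}
Consider a smooth family of chords $(x(s),\tau(s))$, with endpoints $y(s)=(q,df_s(q),f_s(q))$, where $q=q(s)$. The flow preserves $\alpha$ and $\Lambda_0$ is Legendrian, so $y^*\alpha=d\tau$. Computing $y^*\alpha$ from $\alpha=dz-\xi\,dq$ instead, we get
\begin{equation}\label{eq:variation}
\partial\tau/\partial s_i=f_i(q).
\end{equation}

Let $s$ be $k$-regular, and let $B'$ be the ball of radius $\kappa^8$ about $s$. Take two distinct families $(x,\tau)$ and $(x',\tau')$ from \ref{c}, and suppose that $|\tau-\tau'|\le\gamma$ somewhere in $B'$. At $s$ we then have $|\tau-\tau'|\le3\kappa^6$. By \ref{a}, the distance from $x$ to $x'$ is at least a constant times $\kappa^2$. As $\varphi^{-\tau}$ is $\kappa^{-1}$-Lipschitz, the distance between the two endpoints is at least a constant times $\kappa^3$.

Both endpoints lie on the graph $\Lambda^s$, and $(f_2,\dots,f_d)$ is an embedding. Hence, for some $i$, the number $|f_i(q)-f_i(q')|$ is also at least a constant times $\kappa^3$. The endpoints move by at most $\kappa^5$ over $B'$. By \eqref{eq:variation}, we conclude that $|\partial(\tau-\tau')/\partial s_i|\ge\kappa^4$ throughout $B'$. The set $\{|\tau-\tau'|\le\gamma\}\subset B'$ therefore has measure $O(\gamma\kappa^{-4}\kappa^{8(d-1)})$.

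There are at most $\kappa^{-4n-2}$ pairs of families, and $O(\kappa^{-8d})$ balls $B'$ cover the $k$-regular parameters. So the $k$-regular parameters that violate the conclusion at level $k$ have measure $O(\gamma\kappa^{-4n-14})=O(\kappa)$. The Borel--Cantelli lemma and Lemma \ref{lem:regular} finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Fix $s$ satisfying the conclusions of Lemmas \ref{lem:regular} and \ref{lem:gaps}. The pair $(\Lambda_0,\Lambda^s)$ is then non-degenerate, and all invariants below refer to it. We show that
\[
\hap\le\hch\le\gr N(t)\le\hexp .
\]
Theorem \ref{thm:A}, applied to $(L_0,L^s)$, then closes the cycle.

Take $a=6C_1$ and apply \ref{b} at level $k+1$. Every point of $X_k(e^{-ak})$ is within $\dist_k$-distance $o(1)$ of the initial point of a chord with length in $[k-1,k+2]$. For each $\eta>0$ there is thus $\eta'>0$ such that
\[
S_k(\eta,e^{-ak})\le S_{k-1}(\eta',0)+S_k(\eta',0)+S_{k+1}(\eta',0)
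\]
for large $k$. This gives the first inequality. The second holds because $S_k(\eta,0)\le N(k+1)$.

By \ref{W3}, at least $N(t)/2$ bars have left endpoint at most $t$. Apart from at most $|L_0\cap L_1|$ exceptions, each of them is infinite or has the lengths of two distinct chords as its endpoints. By Lemma \ref{lem:gaps}, there is $a'$ such that for large $t$ all these bars have length at least $e^{-a't}$. Hence $b_{e^{-a't}}(t)\ge N(t)/2-|L_0\cap L_1|$, which gives the third inequality. \qed

\begin{proof}[Proof of Corollary \ref{cor:measure}]
We argue as in \cite{CGG25}. For each large $i$, choose $\eta_i$ with $\gr S_k(\eta_i,e^{-ik})\ge\hap-1/i>0$. Apply Misiurewicz's construction \cite[proof of Theorem 8.6]{Wal82} to the corresponding separated sets. It gives an invariant measure $\mu_i$ of entropy at least $\hap-1/i$, which is a limit of averages over the segments starting in these sets. Entropy is upper semicontinuous in the measure for $C^\infty$ maps \cite{New89}. Any limit $\mu$ of the $\mu_i$ therefore has entropy at least $\hap\ge\hexp$, and a diagonal argument gives the stated approximation. For the pairs in Theorem \ref{thm:B}, use $S_k(\eta_i,0)$ instead.
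\end{proof}

\section{Optimality}\label{sec:examples}

In both examples, a conserved momentum determines which part of a Legendrian a given chord can reach. This allows us to perturb different families of chords independently.

\subsection{Proof of Theorem \ref{thm:C}}
Write $\T^n=\T^2_u\times\T^{n-2}_y$, where $\T=\R/\Z$, and put $u_0=(1/2,0)$. Let $L_0$ be the conormal bundle of $\{u=0\}$. For a small function $f(\theta,y)$, where $\theta\in S^1\subset\R^2$, consider the covectors
\[
\theta\cdot du-d_yf\quad\text{at the points}\quad\big(u_0+f\theta+(\partial_\theta f)\theta^\perp,\ y\big).
\]
The Liouville form vanishes on this set. After normalization it is a Legendrian $\Lambda_1$ close to the unit conormal bundle of $\{u=u_0\}$. Section \ref{sec:floer} provides a filling $L_1$ disjoint from $L_0$.

The homotopy classes of paths from $L_0$ to $L_1$ are indexed by $v\in u_0+\Z^2$. A chord of length $\tau$ in the class $v$ is a solution of
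\[
d_yf=0,\qquad \tau\theta=v+f\theta+(\partial_\theta f)\theta^\perp.
\]
Equivalently, it is a critical point of
\[
\ell_v(\theta,y)=v\cdot\theta+f(\theta,y)
\]
with critical value $\tau>0$. The chord is non-degenerate exactly when the critical point is. Since $|v|\ge1/2$ and $f$ is small, all such critical points have $\theta$ in a short arc about $v/|v|$ on which $\partial_\theta^2\ell_v<0$.

Choose a convergent sequence of distinct points of $S^1$ which, together with its limit, avoids the countably many directions $v/|v|$. Let $J_1,J_2,\dots$ be the complementary open arcs. Choose $v_i$ with $v_i/|v_i|\in J_i$. Choose smooth functions $\chi_i\ge0$ that are positive exactly on $J_i$ and equal to $1$ near $v_i/|v_i|$. Put
\[
f=\sum_{i\ge1}\epsilon(t_i)\,\chi_i(\theta)\sum_{l=1}^{n-2}\cos(2\pi m_iy_l),\qquad m_i=\lceil e^{it_i}\rceil .
\]
The $C^{i+2}$-norm of the $i$-th term is at most $C_i\,\epsilon(t_i)e^{i(i+2)t_i}$, where $C_i$ does not depend on $t_i$. By the assumption on $\epsilon$, we can choose $t_i\ge|v_i|+i$ making this as small as we wish. So we may assume that $f$ is smooth and small.

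Consider any chord. Its direction $\theta$ lies in some $J_i$. Otherwise $df$ would vanish there and $\theta$ would equal $v/|v|$, which was excluded. Hence $y$ is a critical point of the $i$-th sum of cosines. The Hessian of $\ell_v$ is then block diagonal, with non-degenerate blocks. Thus $(\Lambda_0,\Lambda_1)$ is non-degenerate.

In the class $v_i$, strict concavity in $\theta$ forces $\theta=v_i/|v_i|$. This class therefore contains $(2m_i)^{n-2}$ chords. Their lengths are at most $t_i$ and belong to $|v_i|+\epsilon(t_i)\Z$. By \ref{W3}, the class has at least $m_i$ bars, all of length at least $\epsilon(t_i)$. So $b_{\epsilon(t_i)}(t_i)\ge e^{it_i}$. \qed

\subsection{Proof of Theorem \ref{thm:D}}
We begin with connected families of chords whose homology grows exponentially. We then perturb them by functions whose critical points all lie in one disc.

\smallskip
\emph{Step 1: the manifold.} Let $Y$ be a closed oriented surface of genus two, with a metric $g_Y$. Choose a smooth map $\phi\colon Y\to\T$ that is surjective on $\pi_1$ and vanishes on an open disc $\Delta$. Put
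\[
\mathsf A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
\mathsf U^z=\begin{pmatrix}1&z\\0&1\end{pmatrix}.
\]
On $\widetilde Q=\T^2_x\times\T^2_u\times\R_z\times Y$ consider the metric
\[
|\mathsf A^zdx|^2+|\mathsf U^zdu|^2+dz^2+g_Y.
\]
Let $Q$ be the quotient by the isometry $(x,u,z,y)\mapsto(\mathsf Ax,\mathsf U^1u,z-1,y)$. It is a closed $7$-manifold. Denote the momenta conjugate to $(x,u,z,y)$ by $(\xi,\nu,\zeta,\omega)$. The geodesic flow of $\widetilde Q$ preserves $\xi$, $\nu$ and $|\omega|$. Moreover, $x$ is constant along a geodesic with $\xi=0$, and $u$ is constant along one with $\nu=0$.

Let $K_0$ and $K_1$ be the images in $Q$ of the disjoint submanifolds
\[
\{z=0,\ x_1=0,\ u_1=1/2\}\qquad\text{and}\qquad\{z=0,\ u=0,\ x_2=\phi(y)\}.
\]
We identify $K_1$ with $\T\times Y$ by the coordinates $(x_1,y)$.

For $j\in\Z$, let $(a_j,b_j)$ be the first row of $\mathsf A^j$. Then $a_j>0$ and $\gcd(a_j,b_j)=1$, and $a_j$ grows exponentially as $j\to\infty$. The lift of $K_0$ to the level $z=j$ is
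\begin{equation}\label{eq:lift}
\{z=j,\ a_jx_1+b_jx_2=0,\ u_1+ju_2=1/2\}.
\end{equation}
Its conormal covectors satisfy
\begin{equation}\label{eq:conormal}
\xi\in\R(a_j,b_j),\qquad\nu\in\R(1,j),\qquad\omega=0.
\end{equation}

\smallskip
\emph{Step 2: growth of homology.} Define a fibration $\pi_j\colon K_1\to\T$ by
\[
\pi_j(x_1,y)=a_jx_1+b_j\phi(y),
\]
and put $P_j=\pi_j^{-1}(0)$. The projection $P_j\to Y$ is a covering of degree $a_j$. Its monodromy along a loop on which $\phi$ has degree one is translation by $-b_j/a_j$, which is transitive on the fiber. So $P_j$ is connected, and $\dim H_*(P_j)=2a_j+4$. Note that $\{0\}\times\Delta\subset P_j$.

Let $j\ge0$. To $(x_1,y)\in P_j$ we assign a path in $\widetilde Q$ along which $x=(x_1,\phi(y))$ and $y$ are constant. It starts at $z=j$, $u=(1/2,0)$, moves $u_1$ to $0$, and then descends to $z=0$. Its length is $j+1/2$. This defines a map $\iota_j\colon P_j\to\Omega^{j+1}$, in the notation of \ref{W4}.

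Let $\Omega_j\subset\Omega$ be the open and closed set of paths whose lift ending at $z=0$ starts at $z=j$. For such a path, let $e\in\R$ be the total increment of $a_jx_1+b_jx_2$ along the lift, and let $(x_1,y)\in K_1$ be the endpoint. By \eqref{eq:lift}, the point $(x_1-e/a_j,y)$ lies in $P_j$. This gives a continuous left inverse $\Omega_j\to P_j$ of $\iota_j$. Hence
\begin{equation}\label{eq:rank}
\operatorname{rank}\big(H_*(\Omega^{j+1})\to H_*(\Omega)\big)\ge2a_j.
\end{equation}

\smallskip
\emph{Step 3: the perturbation.} For each $j\in\Z$ there is a smooth function $g_j$ on $K_1$ such that
\begin{enumerate}[label=(\roman*)]
\item\label{i} $dg_j\wedge d\pi_j$ vanishes only where $dg_j=0$;
\item\label{ii} every critical point of $g_j$ in $P_j$ belongs to $\{0\}\times\Delta$.
\end{enumerate}
Indeed, pull back a Morse function from $Y$ to $K_1$. It satisfies \ref{i}, because $a_j\ne0$, and it has finitely many critical points in $P_j$. As $P_j$ is connected, an isotopy of $P_j$ moves them all into $\{0\}\times\Delta$. A local trivialization of $\pi_j$ extends its time-one map to a diffeomorphism of $K_1$ that preserves $\pi_j$. Push the function forward by this diffeomorphism.

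On $\R^4\setminus\{0\}$, with coordinates $(\xi_2,\nu,\zeta)$, choose smooth functions $\chi_j\ge0$ that are positively homogeneous of degree one and even in $\xi_2$. We require $\chi_j$ to be positive exactly on
\[
O_j=\{\nu_1\ne0,\ |\nu_2/\nu_1-j|<1/2\}.
\]
The sets $O_j$ are pairwise disjoint. Put
\[
F=\sum_{j\in\Z}c_j\,\chi_j(\xi_2,\nu,\zeta)\,g_j(x_1,y),
\]
where the constants $c_j>0$ decay so fast that the sum converges in $C^\infty$ and is small on the unit sphere. The equations
\begin{equation}\label{eq:perturbed}
\begin{gathered}
x_2=\phi(y)-\partial_{\xi_2}F,\qquad u=-\partial_\nu F,\qquad z=-\partial_\zeta F,\\
\xi_1=\partial_{x_1}F,\qquad\omega=d_yF-\xi_2\,d\phi
\end{gathered}
\end{equation}
define a conical submanifold, which is a graph over the variables $(x_1,y,\xi_2,\nu,\zeta)$. The Liouville form vanishes on it, by Euler's identity. It therefore determines a Legendrian $\Lambda^F\subset S^*Q$. For $F=0$ this is the unit conormal bundle of $K_1$.

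\smallskip
\emph{Step 4: locating all chords.} We claim that every geodesic chord from the unit conormal bundle of $K_0$ to $\Lambda^F$ lies in the compact invariant set
\[
Z=\{x=0,\ \xi=0,\ \omega=0\}\subset S^*Q.
\]
Lift the chord so that its endpoint satisfies \eqref{eq:perturbed}. It then starts over \eqref{eq:lift} for some $j\in\Z$, and \eqref{eq:conormal} holds along the whole chord.

Suppose that $\nu=0$. Every $\chi_i$ vanishes at the endpoint, and so does its differential, because $\chi_i\ge0$. Thus $u=0$ at the endpoint, and hence along the chord. This contradicts \eqref{eq:lift}. So $\nu\ne0$, and the endpoint lies over $O_j$, where $F=c_j\chi_jg_j$ and $\chi_j>0$.

Write $\xi=\varkappa(a_j,b_j)$. Since $\omega=0$, the second line of \eqref{eq:perturbed} becomes
\[
c_j\chi_j\,dg_j=\varkappa\,d\pi_j .
\]
By \ref{i}, we get $dg_j=0$ and $\varkappa=0$. Thus $\xi=0$, and $x$ is constant along the chord. As $\chi_j$ is even in $\xi_2$, the first equation of \eqref{eq:perturbed} gives $x_2=\phi(y)$. Now \eqref{eq:lift} shows that $(x_1,y)\in P_j$. By \ref{ii}, we have $x_1=0$ and $y\in\Delta$. So $x=0$, and the claim follows.

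\smallskip
\emph{Step 5: the entropy of $Z$.} Put $m=\nu_2-z\nu_1$. On $Z$, the coordinates $y$ and $\nu_1$ are constant along orbits, and
\[
\dot m=-\nu_1\zeta,\qquad\dot\zeta=\nu_1m,\qquad\dot z=\zeta,\qquad\dot u_2=m,\qquad\dot u_1=\nu_1-zm.
\]
Thus $(m,\zeta)$ rotates with angular velocity $\nu_1$, and the other coordinates are obtained by successive integration. The solutions, and their derivatives with respect to initial data in a compact set, grow at most polynomially in $t$. Returning to a fundamental domain requires applying $\mathsf U^j$ with $|j|\le t+1$. Hence $\|D(\varphi^t|_Z)\|$ grows at most polynomially, and the flow on $Z$ has zero topological entropy.

\smallskip
\emph{Step 6: conclusion.} The Legendrians $\Lambda^{\sigma F}$, $0\le\sigma\le1$, are disjoint from the unit conormal bundle of $K_0$. By the Legendrian isotopy extension theorem \cite{Gei08}, there is a contactomorphism $\Psi$ of $S^*Q$, contact isotopic to the identity, that fixes this conormal bundle and maps $\Lambda^0$ to $\Lambda^F$.

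Let $\alpha$ be the pullback of the geodesic contact form by $\Psi$. It is the boundary form of a fiberwise star-shaped domain $M\subset T^*Q$. Put $L_i=N^*K_i\cap M$. By \ref{W4} and \eqref{eq:rank}, the number of infinite bars grows exponentially, so $\hb>0$. On the other hand, $\Psi$ conjugates the Reeb flow of $\alpha$ to the geodesic flow. By Steps 4 and 5, all chords from $\Lambda_0$ to $\Lambda_1$ lie in $\Psi^{-1}(Z)$, which has zero topological entropy. The remaining assertions follow from the definition of $\hch$ and the variational principle. \qed

\end{document}
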